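# Convergent finite-temperature degenerate perturbation theory for bosons in optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** For bosons in an optical lattice, ordinary perturbation theory for the order parameter breaks down where two Mott lobes meet. The finite-temperature degenerate perturbation theory of Sant'Ana, Pelster, and dos Santos removes this defect, but only at second order, within the mean-field approximation, and without control of the error. We extend it to all orders, include the hopping fluctuations that mean-field theory discards, and sum the series with explicit numerical weights. We prove that the result converges to the exact free energy and the exact order parameter of the Bose-Hubbard model on the infinite hypercubic lattice. This holds in every dimension and for every hopping strength, chemical potential, and temperature, including zero temperature and the degeneracy points. We also bound the error of the second-order theory and show that the unweighted series diverges when the mean field is strong.

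## I. Introduction

An optical lattice holds ultracold atoms in the periodic potential of standing laser waves. Bosons in its lowest band obey the Bose-Hubbard model [1,2], in which a hopping $t$ competes with an on-site repulsion $U>0$ at chemical potential $\mu$. Weak hopping produces lobes of Mott insulator, strong hopping favors a superfluid, and the passage between the two has been observed [3].

Much analytic work starts from the mean-field approximation [1] and expands in the order parameter. At integer $\mu/U$ two occupation numbers have the same energy, and the predicted condensate vanishes spuriously at zero temperature. Nearly degenerate [4] and Brillouin-Wigner [5] perturbation theory repair this for the ground state. Sant'Ana, Pelster, and dos Santos [6] introduced a finite-temperature degenerate perturbation theory (FTDPT), which diagonalizes the two levels exactly and treats the others to second order. They did not determine its error or whether higher orders converge, and their theory stays within the mean-field approximation.

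Several methods go beyond that approximation. Dos Santos and Pelster [7] expanded in the difference between the lattice and mean-field Hamiltonians to locate the phase boundary, and expected higher orders to converge. Reference [8] takes such an expansion to second order in the superfluid at finite temperature. Reference [9] continues divergent high-order series numerically. None of these comes with a convergence proof. On the rigorous side, convergent expansions exist in insulating regimes [10]. Mean-field theory is exact for infinite-range hopping [11] and gives the ground-state energy at infinite coordination number [12], and its zero-temperature phase diagram was recently established [13].

The present work turns FTDPT into a sequence of approximations that converges to the exact thermodynamics of the lattice model, with no small parameter. To our knowledge, no perturbation theory for this model has been proved to do so throughout the phase diagram.

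The strategy of combining the Lee-Yang theorem with a strong-field expansion is due to Lebowitz and Penrose [14], who applied it to the Ising model. For spin systems, Lee-Yang theorems such as that of Suzuki and Fisher [15] have yielded analyticity in the field [16], spectral gaps [17], and ground-state algorithms based on continuation in the field [18]. Here we need continuation in the hopping, for unbounded operators, uniformly in temperature, and down to vanishing field. We adapt a cluster expansion of Yarotsky [19] for this purpose. Our summation is an order-dependent mapping [20], related to Barvinok's interpolation method [21].

In Sec. II we define the series and show that it cannot in general be summed as it stands. In Sec. III we introduce the weights and prove convergence. Sections III A to III C treat the condensate density, the comparison with Ref. [6], and the particle density. The analytic estimates are derived in the appendices.

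## II. Mean-field approximation and its corrections

We use units with $U=\hbar=k_B=1$. On the periodic lattice $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $L\ge3$ and coordination number $z=2d$, the Bose-Hubbard Hamiltonian in a source $h$ is

$$
\hat H(t,\mu,h)=\sum_i\Big[\tfrac12\hat n_i(\hat n_i-1)-\mu\hat n_i-h\hat X_i\Big]-t\sum_{\langle i,j\rangle}\hat a_i^\dagger\hat a_j .\tag{1}
$$

Here $\hat X=\hat a+\hat a^\dagger$, and the last sum runs over ordered pairs of neighbors. The occupation numbers are not truncated.

We fix a hopping $t>0$, an arbitrary trial order parameter $\Psi>0$, and a number $\beta_0>0$. We also fix an integer $n\ge0$ and a compact interval $I\subset[n-\frac12,n+\frac12]$. For $n=0$ we allow any compact interval $I\subset(-\infty,\frac12]$, so that every chemical potential is covered.

The letters $C,c$ denote positive constants that may depend on $d,t,\Psi,\beta_0,n,I$. They never depend on $L$, on $\mu\in I$, or on the inverse temperature $\beta\in[\beta_0,\infty]$.

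### A. Order parameter

With $\mathcal Z=\mathrm{Tr}\,e^{-\beta\hat H}$, the free energy per site, the order parameter, and the particle density are

$$
f_L=-\frac{\ln\mathcal Z}{\beta|\Lambda|},\qquad
\psi_L=-\frac12\frac{\partial f_L}{\partial h}=\langle\hat a_i\rangle,\qquad
\rho_L=-\frac{\partial f_L}{\partial\mu}.\tag{2}
$$

At $\beta=\infty$, $f_L$ is the ground-state energy per site.

For real $h$ we have $\sum_{\langle i,j\rangle}\hat a_i^\dagger\hat a_j\le z\sum_i\hat n_i$ and $h\hat X\le u\hat n+h^2/u$, where we take $u=1+|h|^{2/3}$. Together with the vacuum as a trial state, these give

$$
\hat H\ge\sum_i\big[\hat n_i-C(1+|h|^{4/3})\big],\qquad -C(1+|h|^{4/3})\le f_L\le0 .\tag{3}
$$

The same bounds hold uniformly on any bounded set of real hoppings and chemical potentials. Since $f_L$ is concave and even in $h$, $\psi_L$ is nonnegative and nondecreasing for $h>0$. For bounded $\eta\geq0$, concavity and (3) also give

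$$
|f_L(t,\mu,\eta)-f_L(t,\mu,0)|\le C\eta .\tag{4}
$$

Our aim is to compute

$$
\mathcal F_*=\lim_{L\to\infty}f_L(t,\mu,0),\qquad
\Psi_*=\lim_{\eta\downarrow0}\lim_{L\to\infty}\psi_L(t,\mu,\eta).\tag{5}
$$

Thus $\Psi_*^2$ is the exact condensate density, defined as usual through Bogoliubov's quasi-average. The existence of these limits will follow from the proof.

### B. Degenerate perturbation theory to all orders

Put $h_0=tz\Psi$. Apart from the constant $tz\Psi^2$, which we omit, the one-site mean-field Hamiltonian is $\hat H_0+\hat V$. Here $\hat V=-h_0\hat X$, and $\hat H_0$ is diagonal with eigenvalues $E_m=\frac12m(m-1)-\mu m$. Following Ref. [6], we define

$$
\hat P=|n\rangle\langle n|+|n+1\rangle\langle n+1|,\qquad
\hat{\mathcal H}_0=\hat H_0+\hat P\hat V\hat P,\qquad
\hat{\mathcal V}=\hat V-\hat P\hat V\hat P,\tag{6}
$$

and $\hat Q=1-\hat P$. The eigenvalues of $\hat{\mathcal H}_0$ are the $E_m$ with $m\ne n,n+1$, together with

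$$
\mathcal E_\pm=\frac{E_n+E_{n+1}}2\pm\frac12\sqrt{(\mu-n)^2+4h_0^2(n+1)} .
$$

Summing the differences $E_{m+1}-E_m=m-\mu$, we find for $\mu\in I$ that

$$
\mathcal E_+-\mathcal E_-\ge2h_0,\qquad
E_m-\mathcal E_-\ge\tfrac12\,\mathrm{dist}(m,\{n,n+1\})^2 .\tag{7}
$$

The ground state of $\hat{\mathcal H}_0$ is therefore nondegenerate even at $\mu=n$.

We now restore the terms that the mean-field approximation drops. For $0\le\eta\le h_0$ let

$$
\hat H_{s,\lambda}=\sum_i\big(\hat{\mathcal H}_{0,i}+s\hat{\mathcal V}_i\big)+\lambda\hat{\mathcal W},\qquad
\hat{\mathcal W}=-t\sum_{\langle i,j\rangle}\hat a_i^\dagger\hat a_j+(h_0-\eta)\sum_i\hat X_i .\tag{8}
$$

Then $\hat H_{1,0}$ is the mean-field Hamiltonian, and $\hat H_{1,1}=\hat H(t,\mu,\eta)$. For $s=1$ and $\eta=0$ this is the interpolation of Ref. [7].

Let $O$ stand for the free energy per site $f$, for $\psi=\frac12\langle\hat X_i\rangle$, or for $\rho=\langle\hat n_i\rangle$, all evaluated with (8). Its perturbation series is

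$$
O(s,\lambda)=\sum_{j,k\ge0}O_{jk}(\eta)\,s^j\lambda^k .\tag{9}
$$

The coefficients are the usual connected imaginary-time integrals over the explicit eigenstates of $\hat{\mathcal H}_0$. At $\beta=\infty$ they are Rayleigh-Schrödinger coefficients. Cumulants of independent sites vanish, so $O_{jk}$ involves only connected clusters with at most $k$ bonds. It is therefore independent of $L$ once $L\ge k+2$.

The free energy of Ref. [6] is $tz\Psi^2+f_{00}+f_{20}$. All $f_{j0}$ with odd $j$ vanish, because a diagonal unitary with entries $\pm1$ reverses the sign of $\hat{\mathcal V}$ and leaves $\hat{\mathcal H}_0$ unchanged.

### C. Divergence of the unweighted series

Adding more terms of (9) is not enough. Already the mean-field series $f(s)=\sum_jf_{j0}s^j$ diverges at $s=1$ for all sufficiently large $h_0$, at every $\beta\in[\beta_0,\infty]$. In this subsection $h_0\geq1$ and the constants are independent of $h_0$.

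Suppose that the series converges at $s=1$, so that $f(s)$ is analytic for $|s|<1$. For finite $\beta$, the identity theorem shows that $e^{-\beta f(s)}$ is the one-site partition function throughout this disc. For $\beta=\infty$, the same theorem applied to the Fredholm determinant shows that $f(s)$ is an eigenvalue of $\hat{\mathcal H}_0+s\hat{\mathcal V}$.

As in (3), the Hermitian part of this operator is at least $\hat n-Ch_0^{4/3}$. Using (A1) for finite $\beta$, we obtain $\mathrm{Re}\,f(s)\ge-Ch_0^{4/3}$ in both cases. Carathéodory's inequality then gives $|f_{j0}|\le Ch_0^{4/3}$ for $j\ge1$. Since $f$ is even and $f(0)=O(h_0)$,

$$
f(s)\ge-Ch_0-Cs^2h_0^{4/3}\qquad(0<s\le\tfrac12).
$$

However, the coherent trial state of amplitude $(sh_0)^{1/3}$ gives $f(s)\le-\frac32(sh_0)^{4/3}+Ch_0$. For small fixed $s$ and large $h_0$, the two bounds contradict each other.

## III. Convergent approach

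For an integer $N\ge2$ and an exponent $0<\alpha\le1$, put

$$
w_N=1-N^{-1/2},\qquad \varepsilon=N^{-\alpha/2},\qquad \eta_N=\varepsilon h_0,\qquad
\sigma(w)=\frac{1-(1-w)^\alpha}{1-\varepsilon}.\tag{10}
$$

Then $\sigma(0)=0$ and $\sigma(w_N)=1$. Let $W_k^{(M)}$ be the Taylor polynomial of degree $M$ of $\sigma(w)^k$, evaluated at $w_N$:

$$
W_k^{(M)}=\frac1{(1-\varepsilon)^k}\sum_{p=0}^k\sum_{l=0}^M(-1)^{p+l}\binom kp\binom{\alpha p}{l}w_N^{\,l}.\tag{11}
$$

These weights lie in $[0,1]$, because $\sigma$ has nonnegative Taylor coefficients. Our approximation of order $N$ is

$$
O^{[N]}=\sum_{j=0}^{N^2}\sum_{k=0}^{N}W_j^{(N^2)}\,W_k^{(N)}\,O_{jk}(\eta_N).\tag{12}
$$

**Theorem.** *There are constants $\alpha_0>0$ and $C$ with the following property. If $0<\alpha\le\alpha_0$ and $N^{\alpha/2}\ge2$, then for all $\mu\in I$, all $\beta\in[\beta_0,\infty]$, and $O=f,\psi,\rho$,*

$$
\Big|O^{[N]}-\lim_{L\to\infty}O_L(t,\mu,\eta_N)\Big|\le C\sqrt N\,e^{-\sqrt N}.\tag{13}
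$$

*For the model without a source,*

$$
\big|f^{[N]}-\mathcal F_*\big|\le CN^{-\alpha/2},\qquad \lim_{N\to\infty}\psi^{[N]}=\Psi_* .\tag{14}
$$

*Both approximations also converge to the exact values for the choice $\alpha=(\ln N)^{-1/2}$. With this choice, one set of weights serves for all $d,t,\mu,\beta$, and $\Psi$.*

We prove (13) here and the remaining claims in Sec. III A. The proof rests on two properties established in the appendices.

**(i)** The coefficient $O_k(s)$ of $\lambda^k$ in $O(s,\lambda)$ is analytic within a distance $c$ of the segment $0\le s\le2$. There $|O_k(s)|\le C^{k+1}$, uniformly in $\eta\in[0,h_0]$ (Appendix B).

**(ii)** The function $O_L(t',\mu,h)$ is analytic in $(t',h)$ and bounded by $C(\mathrm{Re}\,h)^{-4}$ in the region

$$
t'=2t(1-\cos\varphi),\qquad|\mathrm{Im}\,\varphi|<c\,\mathrm{Re}\,h,\qquad|h|<2h_0\tag{15}
$$

(Appendix C). Thus $t'$ ranges over an ellipse around $[0,4t]$ whose width is proportional to the source.

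*Effect of the weights.* Let $G(x)=\sum_kG_kx^k$ near $x=0$. Suppose that $G(\sigma(w))$ is analytic for $|w|<1$ and bounded there by $B|1-w|^{-1/2}$. The mean of $|1-w|^{-1/2}$ over any circle about the origin in this disc is less than 2, so the Taylor coefficients of $G\circ\sigma$ are bounded by $2B$. Its Taylor polynomial of degree $M$ at $w_N$ equals $\sum_{k\le M}W_k^{(M)}G_k$. Summing the geometric tail gives

$$
\Big|\sum_{k\le M}W_k^{(M)}G_k-G(1)\Big|\le2B\sqrt N\,e^{-M/\sqrt N}.\tag{16}
$$

*Image of the disc.* For $|w|<1$ write $(1-w)^\alpha=re^{i\vartheta}$. Then $0<r<2^\alpha\le1+\alpha$ and $|\vartheta|<\pi\alpha/2$, so that $|re^{i\vartheta}-\min(r,1)|\le3\alpha r$. Since $\varepsilon\le\frac12$,

$$
|\sigma(w)-\sigma_0|\le6\alpha r,\qquad \sigma_0=\frac{1-\min(r,1)}{1-\varepsilon}\in[0,2].\tag{17}
$$

*Sum over $j$.* For small $\alpha_0$, (17) places $\sigma(w)$ in the domain of (i). We apply (16) with $M=N^2$ to each $O_k(s)$ and obtain

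$$
\Big|O^{[N]}-\sum_{k\le N}W_k^{(N)}O_k(1)\Big|\le\sum_{k\le N}C^{k+1}\sqrt N\,e^{-N^{3/2}}\le C'e^{-N}.\tag{18}
$$

*Sum over $k$.* At $s=1$, $\lambda=\sigma(w)$, and $\eta=\varepsilon h_0$, the operator (8) is again a Bose-Hubbard Hamiltonian $\hat H(t',\mu,h)$, with

$$
t'=t\sigma(w),\qquad h=h_0(1-w)^\alpha .\tag{19}
$$

Take $\alpha_0\le\frac18$. Then $|h|<2h_0$ and $\mathrm{Re}\,h\ge h_0r/2$. The angle in (15) satisfies $\cos\varphi=1-\sigma(w)/2$, and we estimate it in two cases.

- If $r\ge\frac12$, then (17) gives $\cosh(\mathrm{Im}\,\varphi)=\frac12(|\cos\varphi-1|+|\cos\varphi+1|)\le1+3\alpha r$. Hence $(\mathrm{Im}\,\varphi)^2\le12\alpha r^2$.
- If $r<\frac12$, then $\cos\varphi$ lies within $3\alpha r$ of $[0,\frac34]$. The arccosine is Lipschitz there, so $|\mathrm{Im}\,\varphi|\le C\alpha r$.

In both cases $|\mathrm{Im}\,\varphi|\le C\sqrt\alpha\,\mathrm{Re}\,h$. For small $\alpha_0$, the whole disc $|w|<1$ is therefore mapped into (15). By (ii), $O(1,\sigma(w))$ is analytic in the disc and bounded by $C|1-w|^{-4\alpha}\le C'|1-w|^{-1/2}$. Equation (16) with $M=N$, together with (18), now gives the bound (13) for every finite $L\ge N+2$.

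*Thermodynamic limit.* The analyticity and the bound just obtained hold for any $\varepsilon\in(0,\frac12]$. Each Taylor coefficient of $O(1,\sigma(w))$ is eventually independent of $L$. By Vitali's theorem, these functions converge in the disc as $L\to\infty$. Evaluating at $w=1-\varepsilon^{1/\alpha}$ shows that

$$
O_\infty(\eta)=\lim_{L\to\infty}O_L(t,\mu,\eta)
$$

exists for $0<\eta\le h_0/2$. This completes the proof of (13).

### A. Condensate density

The function $\psi_\infty(\eta)$ is nonnegative and nondecreasing, so its limit $\Psi_*$ as $\eta\downarrow0$ exists. From (13),

$$
-C\sqrt Ne^{-\sqrt N}\le\psi^{[N]}-\Psi_*\le\big[\psi_\infty(\eta_N)-\Psi_*\big]+C\sqrt Ne^{-\sqrt N}.\tag{20}
$$

Since $\eta_N\to0$, the square of $\psi^{[N]}$ converges to the exact condensate density. Likewise, (4) shows that $\mathcal F_*$ exists and that $|f_\infty(\eta_N)-\mathcal F_*|\le C\eta_N$. This gives the first part of (14).

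For $\alpha=(\ln N)^{-1/2}$ we have both $\alpha\to0$ and $N^{\alpha/2}\to\infty$. The constants do not depend on $\alpha$, so the same estimates apply for all large $N$. This finishes the proof of the theorem. ∎

The left inequality in (20) addresses the problem that motivated Ref. [6]. Any spurious dip of the approximation below the exact order parameter is at most $C\sqrt Ne^{-\sqrt N}$, uniformly through $\mu=n$ and down to $T=0$. Moreover, the limit does not depend on the trial value $\Psi$. One need not solve a self-consistency equation or know the phase in advance.

### B. Comparison with second-order FTDPT

The theory of Ref. [6] omits two sets of terms from (9): those with $k=0$ and $j\ge4$, and those with $k\ge1$.

The first set can be bounded when $h_0$ is small. With $\theta=\min(\beta,1/h_0)$, Appendix B gives

$$
|f_{j0}|+h_0\Big|\frac{\partial f_{j0}}{\partial h_0}\Big|\le\frac C\theta\,\big(Ch_0^2\theta\big)^{j/2}\qquad(j\ge1),\tag{21}
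$$

with constants independent of $h_0$. Because $h_0^2\theta\le h_0$, the unweighted series then converges to the free energy $f_{\rm MF}$ of $\hat H_0+\hat V$. In particular,

$$
|f_{\rm MF}-f_{00}-f_{20}|\le\frac{Ch_0^4}{\max(h_0,T)} .\tag{22}
$$

Similarly, the right-hand side of the self-consistency equation $\Psi=-\frac12\partial f_{\rm MF}/\partial h_0$ is reproduced up to $O(h_0^2)$. Second-order FTDPT is thus a controlled approximation to mean-field theory for small $h_0$, uniformly through the degeneracy. For large $h_0$ its series diverges, but by (i) and (16) the weighted sum over $j$ still converges to $f_{\rm MF}$.

The terms with $k\geq1$ need not be small, even as $t\to0$. Take $T=0$, $\mu=n$, $\eta=0$, and $\Psi=\frac12\sqrt{n+1}$. Within the two-level subspaces, $\hat{\mathcal W}$ excites no single site from the ground state. It excites a neighboring pair with a matrix element of modulus $t(n+1)/2$, at an energy cost $2zt(n+1)$. To second order, a given site is therefore excited with probability $z\lambda^2/(4z)^2$. An excitation reverses the sign of $\langle\hat X\rangle$, so

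$$
\psi_{00}=\Psi,\qquad\psi_{01}=O(t),\qquad\psi_{02}=-\frac{\Psi}{8z}+O(t).\tag{23}
$$

No refinement within mean-field theory contains the last term, whereas (12) includes it and all its successors.

### C. Particle density

The function $f_\infty(\eta)$ is concave in $\mu$, with a supporting line of slope $-\rho_\infty(\eta)$. By (4), it converges locally uniformly to $\mathcal F_*$ as $\eta\downarrow0$. The slopes of concave functions converge wherever the limit is differentiable. Hence (13) yields

$$
\lim_{N\to\infty}\rho^{[N]}=-\frac{\partial\mathcal F_*}{\partial\mu}\tag{24}
$$

whenever the derivative exists, which excludes at most countably many $\mu$. Since $\rho_\infty(\eta)$ is nondecreasing in $\mu$, any decrease of $\rho^{[N]}$ across $I$ at fixed $\Psi$ is at most $2C\sqrt Ne^{-\sqrt N}$.

## IV. Conclusions

We have embedded the projection-operator expansion of Ref. [6] in a double series for the full Bose-Hubbard model. With the weights (11), this series converges to the exact free energy and condensate density for all hopping strengths, chemical potentials, and temperatures, in every dimension. The error bounds (13) and (14) are uniform through the degeneracy points and down to zero temperature.

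The result has three limitations. The exponent $\alpha_0$ supplied by the proof is very small, and we make no claim about the accuracy of (12) at low order. For the order parameter we have no general rate for the bracket in (20), which depends on the response of the system to a weak source. Finally, the theorem computes $\Psi_*$ but does not by itself decide where $\Psi_*$ is positive.

## Appendix A: Complex source at real hopping

We begin with two remarks used throughout.

First, every Hamiltonian below is $\frac12\sum_i\hat n_i^2$ plus terms of relative bound zero. It generates a semigroup that depends analytically on all complex couplings [22]. Suppose that a positive multiple $\hat A$ of such an operator has Hermitian part at least $\hat A_0$, where $\hat A_0$ is one of the sums of one-site operators used in this paper. Then $e^{-(\hat A-\hat A_0)/m}$ is a contraction, and the Trotter formula with Hölder's inequality gives the trace-norm bound

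$$
\|e^{-\hat A}\|_1\le\liminf_{m\to\infty}\big\|\big(e^{-\hat A_0/m}e^{-(\hat A-\hat A_0)/m}\big)^m\big\|_1\le\mathrm{Tr}\,e^{-\hat A_0}.\tag{A1}
$$

In particular, all partition functions are entire in the couplings.

Second, it suffices to prove our estimates for finite $\beta$. At fixed $L$ and real couplings, $f_L$ tends to the ground-state energy per site as $\beta\to\infty$. Vitali's theorem then carries analyticity, uniform bounds, and Taylor coefficients over to $\beta=\infty$.

We use the theorem of Suzuki and Fisher [15], with the axes relabeled. Consider finitely many spins $\frac12$ with Hamiltonian

$$
-\sum_{p<q}\big(J^x_{pq}S_p^xS_q^x+J^y_{pq}S_p^yS_q^y+J^z_{pq}S_p^zS_q^z\big)-\sum_p\big(B_xS_p^x+B_zS_p^z\big).
$$

If the couplings and $B_z$ are real and $J^x_{pq}\ge\max(|J^y_{pq}|,|J^z_{pq}|)$, then the partition function has no zeros with $\mathrm{Re}\,B_x\ne0$.

To transfer this to (1) with $t\geq0$ and real $\mu$, we represent each site by $D$ spins, in the manner of Griffiths [23]:

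$$
\hat n_i\to\sum_{p=1}^D\big(S^z_{ip}+\tfrac12\big),\qquad\hat a_i\to D^{-1/2}\sum_{p=1}^DS^-_{ip}.
$$

We also add $g\sum_i\sum_{p<q}(\frac14-\mathbf S_{ip}\cdot\mathbf S_{iq})$ with $g\ge1$. The couplings $(J^x,J^y,J^z)$ are then $(g,g,g-1)$ within a site and $(2t/D,2t/D,0)$ between neighboring sites. The field $B_z$ is real and $B_x=2h/\sqrt D$, so the theorem applies.

The added term is nonnegative and commutes with the rest. Letting $g\to\infty$ restricts the trace to the symmetric states $|0\rangle,\dots,|D\rangle$ of each site, on which

$$
\hat a|m\rangle=\sqrt{m\,[1-(m-1)/D]}\;|m-1\rangle .
$$

These matrix elements increase to $\sqrt m$ as $D\to\infty$. In the Dyson series about the diagonal part of (1), every coefficient is therefore nonnegative and increases to its bosonic value. The series is dominated by $\mathcal Z(|h|)$, so the convergence is locally uniform in $h$. Both limits are positive for real $h$. By Hurwitz's theorem, $\mathcal Z(h)$ has only imaginary zeros.

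As a function of $h^2$, $\mathcal Z$ is entire of order at most $\frac23$, by (3) and $|\mathcal Z(h)|\le\mathcal Z(|h|)$. Hadamard's factorization gives

$$
\mathcal Z(h)=\mathcal Z(0)\prod_k\Big(1+\frac{h^2}{\zeta_k^2}\Big),\qquad
\psi_L(h)=\frac1{\beta|\Lambda|}\sum_k\frac h{h^2+\zeta_k^2},\qquad\zeta_k>0 .
$$

For $\mathrm{Re}\,h>0$ we have $|h^2+\zeta_k^2|\ge(|h|^2+\zeta_k^2)\cos(\arg h)$, and hence $|\psi_L(h)|\le\psi_L(|h|)/\cos(\arg h)$. Integrating along the ray from $0$ to $h$ and using (3), we find

$$
|f_L(t',\mu',h)|\le C\,\frac{(1+|h|)^3}{\mathrm{Re}\,h}\tag{A2}
$$

for real $t'\in[0,4t]$ and real $\mu'\in[\mu-1,\mu+1]$.

## Appendix B: Expansion about gapped sites

### 1. General estimate

Let $\hat K\ge0$ be a one-site Hamiltonian with a simple eigenvalue $0$, and let $\hat\Pi$ project onto its ground state. Consider

$$
\hat H=\sum_i\hat K_i+\sum_b\hat v_b ,
$$

where $b=\{i,j\}$ runs over the bonds and $\hat v_b$ need not be Hermitian. One-site perturbations are shared equally among the $z$ bonds of a site. Put $\Delta=2d+2$ and $\kappa=[2^de^2\Delta(\Delta+2)]^{-1}$.

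**Lemma.** *Let $\beta=\nu\tau$ with $\nu$ a positive integer. Assume that*

- (a) $\mathrm{Tr}\,e^{(1-\tau\hat K)/2}\le B$;
- (b) *either $\nu=1$ or* $\mathrm{Tr}\,e^{-\tau\hat K}\le1+\kappa$;
- (c) *in every state,* $|\langle\hat v_b\rangle|\le(4dR)^{-1}\langle\hat K_i+\hat K_j+2/\tau\rangle$, *where* $R=1+B^2/\kappa^2$.

*Then $\mathcal Z\ne0$, the free energy is analytic in the couplings contained in $\hat v_b$, and $|f_L|\le(1+\ln B)/\tau$.*

*Proof.* The first step follows Ref. [19]. For a set $\Gamma$ of bonds with set of endpoints $[\Gamma]$, define

$$
\Phi(u)=\exp\Big[-\tau\Big(\sum_{i\in[\Gamma]}\hat K_i+\sum_{b\in\Gamma}u_b\hat v_b\Big)\Big],\qquad
\hat T_\Gamma=\sum_{u\in\{0,1\}^\Gamma}(-1)^{|\Gamma|-\sum_bu_b}\,\Phi(u).
$$

The operator $\hat T_\Gamma$ factorizes over the connected components of $\Gamma$. Inclusion and exclusion gives

$$
e^{-\tau\hat H}=\sum_\Gamma\hat T_\Gamma\otimes\bigotimes_{i\notin[\Gamma]}e^{-\tau\hat K_i}.\tag{B1}
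$$

Each site meets at most $2d$ bonds. If all $|u_b|\le R$, condition (c) therefore shows that $\Phi=e^{-\hat A}$, where $\hat A$ has Hermitian part at least $\frac12\sum_{i\in[\Gamma]}(\tau\hat K_i-1)$. By (A1), $\|\Phi(u)\|_1\le B^{|[\Gamma]|}$.

In each variable we apply Cauchy's formula,

$$
\Phi(1)-\Phi(0)=\frac1{2\pi i}\oint_{|u|=R}\frac{\Phi(u)\,du}{u(u-1)} .
$$

Since $|\Gamma|\ge|[\Gamma]|/2$, this yields

$$
\|\hat T_\Gamma\|_1\le(R-1)^{-|\Gamma|}B^{|[\Gamma]|}\le\kappa^{|[\Gamma]|}.\tag{B2}
$$

Suppose first that $\nu\ge2$. Insert (B1) into each of the $\nu$ factors of $\mathcal Z=\mathrm{Tr}\,(e^{-\tau\hat H})^\nu$. Split each $e^{-\tau\hat K_i}$ into $\hat\Pi_i$ and a remainder, whose trace norm is at most $\kappa$ by (b). Call a cell of $\Lambda\times\mathbb Z_\nu$ active if it does not carry $\hat\Pi$, and let $\omega(A)$ be the sum of all terms whose active set is $A$.

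Because $\hat\Pi$ has rank one, $\omega(A)$ factorizes over the nearest-neighbor connected components of $A$. At most $2^{d|A|}$ choices of bond sets contribute to it, so

$$
|\omega(A)|\le(2^d\kappa)^{|A|}.\tag{B3}
$$

For $\nu=1$ we instead take the trace of (B1), divide by $(\mathrm{Tr}\,e^{-\tau\hat K})^{|\Lambda|}$, and call the sites of $[\Gamma]$ active. Since $1\le\mathrm{Tr}\,e^{-\tau\hat K}\le B$, the weights again factorize and obey (B3).

In both cases $\Xi=\sum_A\omega(A)$ is the partition function of a gas of connected sets that may neither overlap nor touch. The Kotecký-Preiss theorem [24] applies if

$$
\sum_{A'\text{ overlapping or touching }A}|\omega(A')|\,e^{|A'|}\le|A|
$$

for every connected $A$, the sum running over connected $A'$. It states that $\ln\Xi$ is then an absolutely convergent sum over clusters, in which the clusters overlapping or touching $A$ contribute at most $|A|$ in absolute value.

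The cell graph has degree at most $\Delta$, so at most $(e\Delta)^l$ connected sets of size $l$ contain a given cell. The condition follows from $(\Delta+1)\sum_{l\ge1}(\Delta+2)^{-l}=1$. Taking single cells for $A$ gives $|\ln\Xi|\le\nu|\Lambda|$, which proves the bound on $f_L$. The cluster sum is analytic in the couplings, and it is real when all matrix elements are real. ∎

Suppose now that the ordered eigenvalues of $\hat K$ obey $e_p\ge\gamma p$ for $p=0,1,\dots$. Put $\ell=\ln(1+1/\kappa)$ and choose

$$
\nu=\max(1,\lfloor\beta\gamma/\ell\rfloor),\qquad\text{so that}\qquad\min(\beta\gamma,\ell)\le\tau\gamma\le2\ell .\tag{B4}
$$

Then (b) holds. If $\beta\gamma$ is bounded below, (a) holds with a uniform $B$. Consequently,

$$
|\langle\hat v_b\rangle|\le\delta\,\langle\hat K_i+\hat K_j+2\gamma\rangle
\quad\Longrightarrow\quad f_L\text{ is analytic and }|f_L|\le C\gamma ,\tag{B5}
$$

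where $\delta>0$ and $C$ depend only on $d$ and on the lower bound for $\beta\gamma$.

### 2. Proof of property (i)

For $s_0\in[0,2]$, let $\hat K$ be $\hat{\mathcal H}_0+s_0\hat{\mathcal V}$ minus its lowest eigenvalue. This eigenvalue is simple. For $s_0=0$ that follows from (7). For $s_0>0$ the matrix is tridiagonal with nonzero off-diagonal entries, so an eigenvector is determined by its first component.

By continuity and compactness, the gap is bounded below uniformly in $s_0$ and $\mu\in I$. As in (3), we also have $\hat K\ge\hat n-C$. The min-max principle then gives $e_p\ge\gamma p$ with a uniform $\gamma>0$, and $\hat n+1\le C(\hat K+\gamma)$.

Take as perturbation

$$
(s-s_0)\sum_i\hat{\mathcal V}_i+\lambda\hat{\mathcal W}-\sum_i(h'\hat X_i+\mu'\hat n_i).
$$

The expectation of each bond term is bounded by $C\langle\hat n_i+\hat n_j+2\rangle$ times the largest of $|s-s_0|,|\lambda|,|h'|,|\mu'|$. Thus (B5) applies when these four numbers are less than some $c$. The free energies obtained for different $s_0$ agree at real points, and hence on overlaps. Cauchy's estimates in $\lambda$, $h'$, and $\mu'$ give (i).

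### 3. Strong source

For real $h\ge1$ put $y=h^{1/3}$ and $\hat b=\hat a-y$. Expanding the right-hand side verifies the identity

$$
\tfrac12\hat n(\hat n-1)-h\hat X+\tfrac12\big(y^2+\tfrac12\big)^2+y^4
=\tfrac12\big(\hat n-y^2-\tfrac12\big)^2+y^2\,\hat b^\dagger\hat b .\tag{B6}
$$

In the coherent state of amplitude $y$, this operator has expectation $y^2/2+1/8\le3y^2/4$. Subtracting its lowest eigenvalue therefore gives an operator $\hat K\ge y^2(\hat b^\dagger\hat b-\frac34)$. With $\gamma=y^2/4$, it follows that

$$
e_p\ge\gamma p,\qquad \hat b^\dagger\hat b+1\le7y^{-2}(\hat K+\gamma).
$$

We treat the entire hopping and chemical potential as the perturbation, with $(t',\mu')$ in any fixed bounded subset of $\mathbb C^2$. After substituting $\hat a=y+\hat b$ and removing a constant of order $y^2$, the term on the bond $\{i,j\}$ is

$$
-t'\big(\hat b_i^\dagger\hat b_j+\hat b_j^\dagger\hat b_i\big)
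-\sum_{l=i,j}\Big[\frac{\mu'}z\,\hat b_l^\dagger\hat b_l+y\Big(t'+\frac{\mu'}z\Big)\big(\hat b_l+\hat b_l^\dagger\big)\Big].
$$

Its expectation is bounded in modulus by

$$
Cy\,\langle\hat b_i^\dagger\hat b_i+\hat b_j^\dagger\hat b_j+2\rangle\le\frac{C'}y\,\langle\hat K_i+\hat K_j+2\gamma\rangle .
$$

Hence there is an $h_1$ such that (B5) applies for all real $h\ge h_1$. Restoring the constants, we conclude that $f_L$ is analytic in $(t',\mu')$ on the chosen set and

$$
|f_L(t',\mu',h)|\le Ch^{4/3}\qquad(h\ge h_1).\tag{B7}
$$

### 4. Proof of Eq. (21)

Let $h_0\le\frac16$ and $\hat K=\hat{\mathcal H}_0-\mathcal E_-$. By (7), $e_1\ge2h_0$ and $e_p\ge p/6$ for $p\ge2$. Choose $\nu$ by (B4) with $\gamma=h_0$. Then (b) holds and $\theta\le\tau\le2\ell\theta$. Since $\tau\geq\min(\beta_0,6)$, condition (a) holds with $B$ independent of $h_0$.

Equation (7) also gives $(\hat n+1)\hat Q\le C\hat K$. Writing $\hat{\mathcal V}=-h_0(\hat X\hat Q+\hat Q\hat X\hat P)$, we find for any unit vector $\phi$ that

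$$
|\langle\hat{\mathcal V}\rangle|\le2h_0\|\hat X\hat Q\phi\|\le Ch_0\langle\hat K\rangle^{1/2}\le Ch_0\sqrt\tau\,\langle\hat K+1/\tau\rangle .
$$

Thus (c) holds for the perturbation $s\hat{\mathcal V}$ when $|s|\le c/(h_0\sqrt\theta)$. It remains valid if $h_0$ is also shifted by a complex amount of modulus at most $ch_0$, because $\hat P\hat X\hat P$ is bounded and $h_0\le2\ell/\tau$. The lemma gives $|f(s)-\mathcal E_-|\le C/\theta$ on this polydisc, and Cauchy's estimates give (21).

## Appendix C: Complex hopping at weak source

We now derive property (ii) from (A2) and (B7), using Bernstein's method for separately analytic functions (see Ref. [25]). Fix $\mu\in I$ and write

$$
t'=2t(1-\cos\varphi),\qquad\mu'=\mu+\cos\chi .
$$

For real $\varphi,\chi$ and $\mathrm{Re}\,h>0$, expand

$$
f_L(t',\mu',h)=\sum_{p,q\ge0}A_{pq}(h)\cos p\varphi\,\cos q\chi .\tag{C1}
$$

The coefficients are integrals over real $\varphi,\chi$. By Appendix A they are analytic in $h$ and obey the bound (A2). For real $h\ge h_1$, (B7) allows us to shift both Fourier contours to imaginary part $\pm1$. Thus

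$$
|A_{pq}(h)|\le C\frac{(1+|h|)^3}{\mathrm{Re}\,h}\quad(\mathrm{Re}\,h>0),\qquad
|A_{pq}(h)|\le Ch^{4/3}e^{-p-q}\quad(h\ge h_1).\tag{C2}
$$

We may assume that $h_1\ge3h_0$.

Fix $h$ with $|h|<3h_0$ and $\mathrm{Re}\,h>0$, and put $x=\frac12\mathrm{Re}\,h$. On the strip $0\le\mathrm{Re}\,\xi\le\pi/2$ consider

$$
G(\xi)=\frac{A_{pq}(x+h_1\sin\xi)}{(1+x+h_1\sin\xi)^3}.
$$

Since $\mathrm{Re}\sin\xi\ge0$ in the strip, the first bound in (C2) gives $|G|\le C/x$ there. On the right edge $\sin\xi$ is real and at least 1, so the second bound gives $|G|\le Ce^{-p-q}$. Hadamard's three-lines theorem yields

$$
|G(\xi)|\le\frac Cx\exp\Big[-\frac2\pi(p+q)\,\mathrm{Re}\,\xi\Big].
$$

The point $h$ corresponds to $\sin\xi=(h-x)/h_1$. This number has modulus at most 1, so $\cosh(\mathrm{Im}\,\xi)\le\sqrt2$. Its real part is $\sin(\mathrm{Re}\,\xi)\cosh(\mathrm{Im}\,\xi)=x/h_1$, so $\mathrm{Re}\,\xi\ge x/(\sqrt2h_1)$. Therefore

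$$
|A_{pq}(h)|\le\frac C{\mathrm{Re}\,h}\exp\Big[-(p+q)\frac{\mathrm{Re}\,h}{5h_1}\Big].\tag{C3}
$$

The cosines in (C1) are polynomials in $t'$ and $\mu'$, bounded by $e^{p|\mathrm{Im}\,\varphi|}$ and $e^{q|\mathrm{Im}\,\chi|}$. Also $|\mathrm{Im}\,\chi|\le|\cos\chi|=|\mu'-\mu|$. Hence (C1) converges locally uniformly in the region

$$
|\mathrm{Im}\,\varphi|<\frac{\mathrm{Re}\,h}{10h_1},\qquad|\mu'-\mu|<\frac{\mathrm{Re}\,h}{10h_1},\qquad|h|<3h_0 .
$$

Its sum is the analytic continuation of $f_L$, and it is bounded by $C(\mathrm{Re}\,h)^{-3}$.

Finally, take $c=1/(20h_1)$ in (15). Cauchy's estimates on discs of radius $\frac12\mathrm{Re}\,h$ in $h$ and $c\,\mathrm{Re}\,h$ in $\mu'$ bound $\psi_L$ and $\rho_L$ by $C(\mathrm{Re}\,h)^{-4}$. This proves (ii).
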